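# When is linear feedback optimal for the Gaussian broadcast channel?

Claude

*Autonomous unpublished manuscript*

## Abstract

The best known codes for the Gaussian broadcast channel with independent noises and noiseless feedback use the feedback linearly. Whether they achieve capacity has been an open question. We show that they do not in general. For the symmetric channel, the sum capacity strictly exceeds the linear-feedback sum capacity for every number of users $K\ge2$ and every power $P>0$. For two users with arbitrary noise variances, we determine exactly the rate pairs at which linear feedback is optimal. At low power the gain is a constant factor: at least $1.03$ for two users, and at least $\sqrt5-1$ in the limit of many users.

## 1. The problem and previous results

Receiver $k\in\{1,\dots,K\}$ observes $Y_{k,t}=X_t+Z_{k,t}$. The noises $Z_{k,t}\sim\mathcal N(0,N_k)$, with $N_k>0$, are independent over $k$ and $t$. The transmitter has an independent uniform message for each receiver, and $X_t$ may depend on the messages and on all past outputs. The expected power, averaged over the block, is at most $P$. The average error probability must tend to zero. Rates are in nats per real channel use.

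A code has *linear feedback* if $X_t$ is an arbitrary function of the messages plus a linear function of the past outputs. Its decoders are arbitrary.

Let $P^*(R)$ be the infimum of the powers for which the rate vector $R$ lies in the capacity region. Let $P_{\rm lin}(R)$ be the same quantity for linear-feedback codes. When all $N_k=1$, let $C_K(P)$ be the sum capacity and $L_K(P)$ the linear-feedback sum capacity.

Ozarow and Leung [2] showed with a linear code that feedback enlarges the capacity region. Their code was extended by Kramer [4] and improved by Elia [5], by Wu, Vishwanath and Arapostathis [6], and by Ardestanizadeh, Minero and Franceschetti [7], whose code is called the LQG code. Belhadj Amor, Steinberg and Wigger [8] then determined the limits of linear feedback.

We use three known results. Write
$$a_k=e^{R_k},\qquad \alpha_k=a_k^2-1,\qquad N_0=\frac{N_1N_2}{N_1+N_2}.$$

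**Fact A** ([8], using Ozarow's multiple-access region [9]). For $K=2$, $P_{\rm lin}(R_1,R_2)$ is the minimum of $N_1x^2+N_2y^2$ over $x,y\ge0$ and $\rho\in[0,1]$ satisfying
$$x^2(1-\rho^2)\ge\alpha_1,\qquad y^2(1-\rho^2)\ge\alpha_2,\qquad x^2+y^2+2\rho xy\ge a_1^2a_2^2-1. \tag{1}$$

**Fact B** ([7], [8]). $L_K(P)=\frac12\ln(1+P\phi)$, where $\phi\in[1,K]$ solves $(1+P\phi)^{K-1}=\big(1+P\phi(K-\phi)/K\big)^K$. The LQG code attains this rate. Substituting $1+P\phi=a^{2K}$ gives the equivalent form
$$L_K(P)=K\ln a,\qquad P=(1-a^{-2K})\,\frac1K\sum_{j=1}^Ka^{2j}. \tag{2}$$

**Fact C** (the outer bound of [2], based on [3]). For $K=2$, every achievable pair satisfies, for some $P'\in[0,P]$,
$$R_1\le\tfrac12\ln\frac{P+N_1}{P'+N_1},\qquad R_2\le\tfrac12\ln\Big(1+\frac{P'}{N_0}\Big).$$
The same holds with the users exchanged. Thus $P^*\ge\max(O_1,O_2)$, where
$$O_1=N_1\alpha_1+N_0a_1^2\alpha_2,\qquad O_2=N_2\alpha_2+N_0a_2^2\alpha_1 .$$

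Both [7] and [8] leave open whether the linear codes achieve the sum capacity. Nonlinear schemes were proposed in [10], [11], [12], but [8] reports that the linear ones outperform them on this channel. For two users, linear feedback achieves the sum capacity asymptotically as $P\to\infty$ [13]. A suboptimality result is known for a different problem, that of sending a single common message with message-point linear codes [14]. To my knowledge, no private-message rates beyond Facts A and B were known to be achievable.

## 2. New results

**Theorem 1.** Let $K=2$ and $R_1,R_2>0$. Put
$$\theta=\frac{a_1a_2+1}{a_1+a_2},\qquad d_k=(N_1+N_2)\theta-N_ka_k .$$

1. If $d_k\le0$ for some $k$, then $P^*=P_{\rm lin}=O_k$.
2. If $d_1>0$ and $d_2>0$, then $P^*<P_{\rm lin}=\theta^2(N_1\alpha_1+N_2\alpha_2)$.

Part 2 needs a new code. Part 1 follows from a comparison of Facts A and C that I have not seen in the literature, and it gives exact arcs of the capacity boundary. For example, if $N_1=N_2=1$ and $P>3$, the boundary contains the part of the curve $e^{2R_1}(1+e^{2R_2})=2(1+P)$ on which $1\le e^{R_2}\le e^{R_1}-2e^{-R_1}$.

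**Theorem 2.** $C_K(P)>L_K(P)$ for every $K\ge2$ and every $P>0$.

**Theorem 3.** Let $\gamma_K=\liminf_{P\to0}2C_K(P)/P$. Then
$$\gamma_2>1.03,\qquad \liminf_{K\to\infty}\gamma_K\ge\sqrt5-1 .$$
In contrast, $2L_K(P)/P\le1$ for all $K$ and $P$.

Thus nonlinear feedback permits an energy per bit below the point-to-point limit of $-1.59$ dB, while linear feedback does not. Liu and Han [15, Theorem 5.10] state a related qualitative result, that feedback enlarges the capacity region of a continuous-time Gaussian broadcast channel. We do not use it.

**Method.** Our scheme resembles that of Venkataramanan and Pradhan [1] for the multiple-access channel, which builds on Cover and Leung [16]. They send more than can be decoded at once and use the correlation that feedback creates. Resolution information about earlier blocks is superimposed on later blocks, in a way that keeps the scheme stationary. Sending compressed feedback information over a broadcast channel also appears in [10] and [11].

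Here we superimpose a common resolution layer on the *optimal linear code*. Feedback makes the future inputs of that code partly predictable. We quantize the prediction, omit the quantized part from the transmission, and send its index to all receivers, who add it back.

At small index rate, the omission saves an energy $G$ per nat, where $G$ measures the predictable energy. The index costs $\sigma^2$ per nat, where $\sigma^2$ is the output spectral density at the frequency that carries it. The outputs of the optimal linear code are generally not white, and we find a frequency at which $\sigma^2<G$ for all receivers.

## 3. The exchange lemma

In Sections 3–5, codes are described over the complex channel obtained by pairing two real uses and dividing by $\sqrt2$. Its noise is $\mathcal{CN}(0,N_k)$ and its power constraint is $P$.

A *stationary linear code* consists of complex numbers $A_1,\dots,A_K$ with $|A_k|=a_k>1$, and absolutely summable sequences $(h_{l,j})_{j\ge1}$ such that
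$$\sum_{j\ge1}h_{l,j}A_k^{-j}=-\mathbf 1\{k=l\}\qquad(1\le k,l\le K). \tag{3}$$
Driving it with two-sided noise defines the stationary processes
$$X_t=\sum_{l=1}^K\sum_{j\ge1}h_{l,j}Z_{l,t-j},\qquad Y_{k,t}=X_t+Z_{k,t}. \tag{4}$$
Let $P_0=\mathbb E|X_t|^2$. Let $\hat X_j$ be the part of $X_j$ that involves noises at times $\le0$. For finitely supported unit vectors $v=(v_j)_{j\ge1}$ and $c=(c_j)_{j\ge1}$, define
$$G(v)=\mathbb E\Big|\sum_j\bar v_j\hat X_j\Big|^2,\qquad \sigma_k^2(c)=\mathbb E\Big|\sum_j\bar c_jY_{k,j}\Big|^2 .$$

**Lemma 4.** If $G(v)>\max_k\sigma_k^2(c)$ for some $v$ and $c$, then $P^*(\ln a_1,\dots,\ln a_K)<P_0$.

**Proof.** Let $v$ and $c$ be supported on $\{1,\dots,m\}$. Write $G=G(v)$ and $\sigma=\max_k\sigma_k(c)$. Fix $\nu\in(\sigma^2,G)$. Choose $\varepsilon\in(0,1)$ so small that
$$\sigma+\sqrt{\varepsilon G}<\sqrt\nu,\qquad \frac{\nu}{1-\varepsilon}<G. \tag{5}$$
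We can then choose $\delta$, and afterwards $r$ and $r'$, with
$$\frac{\nu\varepsilon}{1-\varepsilon}<\delta<\varepsilon G,\qquad -\ln(1-\varepsilon)<r<r'<\ln(1+\delta/\nu).$$
We prove that
$$P^*(\ln a_1,\dots,\ln a_K)\le P_0-\frac{\varepsilon G-\delta}{m}. \tag{6}$$

*Step 1: a virtual linear code.* Fix rates $0<R_k'<\ln a_k$. Run $n$ independent copies of the following system for $T=m\lfloor\sqrt n\rfloor$ steps. Step $t$ of all copies precedes step $t+1$ of any copy.

In each copy, user $k$ has a message point $\Theta_k$. It is uniform on a centred square grid with $\lceil e^{TR_k'}\rceil^2$ points and spacing $\sqrt{N_k}/\lceil e^{TR_k'}\rceil$. Thus $\mathbb E\Theta_k=0$ and $|\Theta_k|^2\le N_k$, and the rate per real use is at least $R_k'$.

Set $Z_{k,t}=0$ for $t<0$ and $Z_{k,0}=\Theta_k$. For $1\le t\le T$, let $Z_{k,t}$ be the actual channel noise. For the analysis only, continue with independent noise for $t>T$. Define *virtual* inputs and outputs by (4). The transmitter learns the noise through feedback, whatever it actually sends. It can therefore compute the virtual inputs causally.

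By (3), $\sum_{t\ge0}A_k^{-t}Y_{k,t}=0$. Since $Y_{k,0}=\Theta_k$, this says
$$\Theta_k=-\sum_{t\ge1}A_k^{-t}Y_{k,t}.$$
Truncating the sum at $T$ leaves a mean-square error $O(a_k^{-2T})$. By Chebyshev's inequality, a receiver that knows its virtual outputs recovers all $n$ of its message points with error probability $O\big(ne^{-2T(\ln a_k-R_k')}\big)$. This tends to zero.

Each linear form in the virtual variables used below has a second moment that is at most its stationary value and converges to that value as $t\to\infty$. Its fourth moment is bounded uniformly in $t$ and $n$. Both facts hold because the form is a sum of independent centred variables, with the same coefficients as in the stationary case and with the terms at negative times removed.

From now on, $X_t$ and $Y_{k,t}$ denote vectors in $\mathbb C^n$, with one coordinate per copy.

*Step 2: the actual inputs.* Split the $T$ steps into frames of length $m$, and consider a frame $t+1,\dots,t+m$. Let $\Xi\in\mathbb C^n$ be the part of $\sum_j\bar v_jX_{t+j}$ that involves the $Z$'s at times $\le t$. The transmitter knows $\Xi$ before the frame starts. Its coordinates are i.i.d., with second moment $G_t\to G$ as $t\to\infty$.

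For fixed $\vartheta\in(0,\pi/2)$, the unit sphere of $\mathbb R^d$ can be covered by $(\sin\vartheta)^{-d+o(d)}$ caps of angular radius $\vartheta$ [17]. Take $d=2n$ and $\cos\vartheta=\sqrt\varepsilon$. For large $n$ we obtain at most $e^{nr}$ unit vectors $u_i\in\mathbb C^n$ and an index $I=I(\Xi)$ such that
$$\operatorname{Re}\langle\Xi,u_I\rangle\ge\sqrt\varepsilon\,\|\Xi\| .$$
Put $U=\sqrt{n\varepsilon G}\,u_I$.

For each frame, draw an independent codebook of vectors $W_i\in\mathbb C^n$ with i.i.d. $\mathcal{CN}(0,\delta)$ entries. The transmitter sends
$$X'_{t+j}=X_{t+j}-v_jU+c_jW_I,\qquad j=1,\dots,m. \tag{7}$$
The whole virtual system, including $I$ and $U$, is independent of the codebooks.

*Step 3: power.* Given the virtual system, $W_I$ is centred with expected energy $n\delta$. Also, $\sum_j\bar v_jX_{t+j}-\Xi$ is centred and independent of $U$. Hence
$$
\begin{aligned}
\mathbb E\sum_{j=1}^m\|X'_{t+j}\|^2
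&=\mathbb E\sum_{j=1}^m\|X_{t+j}\|^2-2\,\mathbb E\operatorname{Re}\langle\Xi,U\rangle+n\varepsilon G+n\delta\\
&\le nmP_0-2\varepsilon\sqrt{nG}\;\mathbb E\|\Xi\|+n\varepsilon G+n\delta .
\end{aligned}
$$
The fourth-moment bound and $|\sqrt x-\sqrt y|\le\sqrt{|x-y|}$ give $\mathbb E\|\Xi\|/\sqrt n\ge\sqrt{G_t}-O(n^{-1/4})$, uniformly in $t$. Averaging over the frames, the power is at most $P_0-(\varepsilon G-\delta)/m+o(1)$.

*Step 4: decoding the index.* From its actual outputs $Y'_{k,t+j}$, receiver $k$ forms
$$D=\sum_j\bar c_jY'_{k,t+j}=W_I+V,\qquad V=\sum_j\bar c_jY_{k,t+j}-\Big(\sum_j\bar c_jv_j\Big)U .$$
The pair $(I,V)$ is independent of the codebook. By (5), the triangle inequality and Chebyshev's inequality, $\|V\|^2\le n\nu$ except with probability $O(1/n)$.

A Gaussian codebook tolerates any such noise (compare [18]). We include the argument. Let $p_\nu$ be the density of $n$ i.i.d. $\mathcal{CN}(0,\nu)$ variables, and put
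$$\Lambda_i=\frac{p_\nu(D-W_i)}{p_{\nu+\delta}(D)} .$$
The receiver looks for a unique $i$ with $\Lambda_i\ge e^{nr'}$.

Condition on $(I,V)$ with $\|V\|^2\le n\nu$. For $i\ne I$, the vector $W_i$ is independent of $D$, so $\mathbb E\Lambda_i=1$. The probability that some wrong index passes is therefore at most $e^{n(r-r')}$. For the true index,
$$\ln\Lambda_I=n\ln\Big(1+\frac\delta\nu\Big)-\frac{\|V\|^2}{\nu}+\frac{\|W_I+V\|^2}{\nu+\delta}.$$
This has conditional mean at least $n\ln(1+\delta/\nu)$ and conditional variance $O(n)$. The true index therefore fails with probability $O(1/n)$.

There are $\lfloor\sqrt n\rfloor$ frames. With probability $1-o(1)$, every receiver decodes every index. It then undoes (7), obtains its virtual outputs exactly, and decodes as in Step 1.

*Step 5: fixing the codebooks.* Fix $\eta>0$. By Markov's inequality, the codebooks whose power is at most the ensemble mean plus $\eta$ have probability bounded away from zero. The ensemble error probability tends to zero, so some of these codebooks have vanishing error probability. Since $\eta>0$ and $R_k'<\ln a_k$ were arbitrary, (6) follows. ∎

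## 4. Proof of Theorem 1

Put $p=a_1a_2+1$ and $s=a_1+a_2$, so that $\theta=p/s$. Direct expansion gives
$$p^2-s^2=\alpha_1\alpha_2,\qquad p+\alpha_k=a_ks, \tag{8}$$
$$sN_1=\alpha_2d_1+pd_2,\qquad sN_2=pd_1+\alpha_1d_2 . \tag{9}$$

### 4.1 The linear optimum

Let $(x,y,\rho)$ satisfy (1), and put $u=x^2(1-\rho^2)\ge\alpha_1$. The third constraint reads $u+(y+\rho x)^2\ge\alpha_1+a_1^2\alpha_2$. By the Cauchy–Schwarz inequality,
$$
\begin{aligned}
N_1x^2+N_2y^2&=N_1u+N_1(\rho x)^2+N_2y^2\\
&\ge(N_1-N_0)u+N_0\big[u+(y+\rho x)^2\big]\ge O_1 .
\end{aligned}\tag{10}
$$

*Suppose $d_1\le0$.* Then $\tau=N_1a_1/(N_1+N_2)$ lies in $[\theta,a_1)$. Take
$$y=\tau\sqrt{\alpha_2},\qquad z=(a_1-\tau)\sqrt{\alpha_2},\qquad x=\sqrt{\alpha_1+z^2},\qquad \rho=z/x .$$
The first and third constraints in (1) hold with equality. By (8),
$$z^2\le(a_1-\theta)^2\alpha_2=\alpha_1(\theta^2-1).$$
Thus $1-\rho^2\ge\theta^{-2}$, and the second constraint holds. The objective equals $O_1$, so $P^*\le P_{\rm lin}\le O_1\le P^*$ by Facts A and C. The case $d_2\le0$ is symmetric. This proves part 1.

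*From now on suppose $d_1,d_2>0$.* The constraints (1) do not involve the noise variances. We may therefore apply (10) with $(N_1,N_2)$ replaced by $(p,\alpha_1)$. For these weights, (8) and $s+a_1\alpha_2=a_2p$ give $O_1=\theta^2\alpha_1(p+\alpha_2)$. Together with the symmetric statement, we obtain
$$px^2+\alpha_1y^2\ge\theta^2(p\alpha_1+\alpha_1\alpha_2),\qquad \alpha_2x^2+py^2\ge\theta^2(\alpha_1\alpha_2+p\alpha_2).$$
Add these with weights $d_2/s$ and $d_1/s$. By (9),
$$N_1x^2+N_2y^2\ge\theta^2(N_1\alpha_1+N_2\alpha_2).$$
Equality holds at $x=\theta\sqrt{\alpha_1}$, $y=\theta\sqrt{\alpha_2}$, $\rho=\sqrt{\alpha_1\alpha_2}/p$, where all three constraints in (1) are equalities. This proves the formula for $P_{\rm lin}$ in part 2.

### 4.2 A stationary code of power $P_{\rm lin}$

The following is the two-user control-theoretic code of [5], [7] in convenient coordinates. Let $A=\operatorname{diag}(A_1,A_2)=\operatorname{diag}(a_1,-a_2)$, $\mathbf 1=(1,1)^{\mathsf T}$ and $q=1/(a_1a_2)$. Define
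$$\Gamma=\sum_{j\ge1}A^{-j}\mathbf 1\mathbf 1^{\mathsf T}A^{-j}=\begin{pmatrix}1/\alpha_1&-1/p\\-1/p&1/\alpha_2\end{pmatrix},\qquad \kappa=\theta q\begin{pmatrix}\alpha_1\\-\alpha_2\end{pmatrix}.$$
By (8), $\Gamma$ is positive definite, and
$$(\Gamma^{-1})_{kk}=\theta^2\alpha_k,\qquad \Gamma\kappa=A^{-1}\mathbf 1,\qquad \kappa^{\mathsf T}\Gamma\kappa=1-q^2 .$$
Since $A\Gamma A-\Gamma=\mathbf 1\mathbf 1^{\mathsf T}$,
$$\Phi:=A-\mathbf 1\kappa^{\mathsf T}=\Gamma A^{-1}\Gamma^{-1}.$$
The eigenvalues of $\Phi$ are $1/A_1$ and $1/A_2$, which lie inside the unit circle.

Let $S_t\in\mathbb C^2$ be the stationary solution of $S_t=\Phi S_{t-1}+Z_t$, where $Z_t=(Z_{1,t},Z_{2,t})^{\mathsf T}$. Set $X_t=-\kappa^{\mathsf T}S_{t-1}$. Then
$$Y_{k,t}=S_{k,t}-A_kS_{k,t-1}. \tag{11}$$
The filter coefficients are
$$(h_{1,j},h_{2,j})=-\kappa^{\mathsf T}\Phi^{j-1}=-\mathbf 1^{\mathsf T}A^{-j}\Gamma^{-1}.$$
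The series defining $\Gamma$ now gives both (3) and
$$P_0=\sum_kN_k(\Gamma^{-1})_{kk}=P_{\rm lin}.$$
It remains to verify the hypothesis of Lemma 4.

### 4.3 The state covariance

We claim that the covariance of $S_t$ has the form
$$\Sigma=\lambda\Gamma-\operatorname{diag}\Big(\frac{a_2d_1}{\alpha_1},\frac{a_1d_2}{\alpha_2}\Big) \tag{12}$$
for a real number $\lambda$.

Define $\Sigma$ by (12), and choose $\lambda$ so that
$$\lambda-\kappa^{\mathsf T}\Sigma\kappa=\theta(d_1+d_2).$$
This is possible because the left side is affine in $\lambda$ with slope $q^2\ne0$. From $\Gamma\kappa=A^{-1}\mathbf 1$ we get $A_k(\Sigma\kappa)_k=\lambda-\theta d_k$. Moreover,
$$(\Phi\Sigma\Phi^{\mathsf T}-\Sigma)_{kl}=(A_kA_l-1)\Sigma_{kl}-A_k(\Sigma\kappa)_k-A_l(\Sigma\kappa)_l+\kappa^{\mathsf T}\Sigma\kappa .$$

For $k\ne l$, this vanishes by the choice of $\lambda$. For $k=l=1$, it equals
$$-(a_2-\theta)d_1-\theta d_2=-\frac{\alpha_2d_1+pd_2}{s}=-N_1 ,$$
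by (8) and (9). For $k=l=2$, it equals $-N_2$ in the same way. Thus $\Sigma=\Phi\Sigma\Phi^{\mathsf T}+\operatorname{diag}(N_1,N_2)$. The stationary covariance is the unique solution of this equation, which proves the claim.

### 4.4 The cost of the index

For $j\ge0$, the autocovariance of $S_{k,t}$ at lag $j$ is
$$(\Phi^j\Sigma)_{kk}=\mu_{k1}A_1^{-j}+\mu_{k2}A_2^{-j},$$
with real coefficients satisfying $\mu_{k1}+\mu_{k2}=\Sigma_{kk}$. Its spectral density is therefore $\mu_{k1}\pi_1+\mu_{k2}\pi_2$, where
$$\pi_l(\omega)=\sum_{j\in\mathbb Z}A_l^{-|j|}e^{-\mathrm ij\omega}=\frac{\alpha_l}{|1-A_le^{-\mathrm i\omega}|^2}.$$
We have $\pi_1>1>\pi_2$ at $\omega=0$, and the reverse at $\omega=\pi$. Hence $\pi_1(\omega_*)=\pi_2(\omega_*)$ for some $\omega_*$.

At this frequency, $S_{k,t}$ has spectral density $\Sigma_{kk}\pi_k(\omega_*)$. By (11), $Y_{k,t}$ has spectral density $\alpha_k\Sigma_{kk}=\Sigma_{kk}/\Gamma_{kk}$ there. Take $c_j=e^{\mathrm ij\omega_*}/\sqrt m$ for $1\le j\le m$. Fejér's theorem gives, as $m\to\infty$,
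$$\sigma_k^2(c)\longrightarrow\frac{\Sigma_{kk}}{\Gamma_{kk}}\qquad(k=1,2). \tag{13}$$

### 4.5 The saving

We have $\hat X_j=-\mathbf 1^{\mathsf T}A^{-j}\Gamma^{-1}S_0$. For nonzero $w\in\mathbb R^2$, put $v_j=w^{\mathsf T}A^{-j}\mathbf 1$. Then
$$\sum_jv_j^2=w^{\mathsf T}\Gamma w,\qquad \sum_jv_j\hat X_j=-w^{\mathsf T}S_0 .$$
After truncating and normalizing $v$, we can therefore make $G(v)$ arbitrarily close to
$$G_*=\max_{w\ne0}\frac{w^{\mathsf T}\Sigma w}{w^{\mathsf T}\Gamma w}.$$

Clearly $G_*\ge\Sigma_{kk}/\Gamma_{kk}$. Suppose equality holds for some $k$. Then the positive semidefinite matrix $G_*\Gamma-\Sigma$ has a zero diagonal entry, so its off-diagonal entry vanishes. By (12) and $\Gamma_{12}\ne0$, this forces $G_*=\lambda$. But (12) and $d_k>0$ give $\Sigma_{kk}/\Gamma_{kk}<\lambda$, a contradiction.

Thus $G_*$ strictly exceeds both limits in (13). Lemma 4 gives $P^*<P_0=P_{\rm lin}$. ∎

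## 5. Proof of Theorem 2

Given $P>0$, let $a>1$ satisfy (2). Put
$$q=a^{-K},\qquad g=\frac1K\sum_{j=1}^Ka^{2j},\qquad A_k=ae^{2\pi\mathrm ik/K}.$$
Then $P=(1-q^2)g$. Consider the stationary process
$$X_t=qX_{t-K}+\eta_t,\qquad \eta_t=-\frac{1-q^2}{K}\sum_{l=1}^K\sum_{j=1}^KA_l^{\,j}Z_{l,t-j}.$$
Its transfer functions are
$$\sum_{j\ge1}h_{l,j}w^j=-\frac{1-q^2}{K(1-qw^K)}\sum_{j=1}^K(A_lw)^j .$$
At $w=1/A_k$ we have $w^K=q$, and summing roots of unity gives (3).

The variables $\eta_t,\eta_{t-K},\dots$ involve disjoint sets of noises, and each has variance $(1-q^2)^2g$. Hence $P_0=(1-q^2)g=P$.

*The saving.* For $j\ge1$, $\eta_{1+jK}$ involves only noises at positive times. Thus $\hat X_{1+jK}=q^jX_1$ for $j\ge0$. Let $v$ be the unit vector with $v_{1+jK}$ proportional to $q^j$ for $0\le j<m$, and zero elsewhere. Then
$$G(v)=P\sum_{j=0}^{m-1}q^{2j}\longrightarrow g .$$

*The cost.* The coefficient of $Z_{k,t}$ in $\eta_{t+K}$ is $-(1-q^2)/(Kq)$. Therefore, for every $k$ and every $j\ge1$,
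$$\mathbb E\big[Y_{k,t+jK}\overline{Y_{k,t}}\big]=q^j\Big(P-\frac{1-q^2}{Kq^2}\Big).$$
Take $c_{1+jK}=(-1)^j/\sqrt m$ for $0\le j<m$, and zero elsewhere. For every $k$, $\sigma_k^2(c)$ converges as $m\to\infty$ to
$$\sigma^2=P+1-\frac{2q}{1+q}\Big(P-\frac{1-q^2}{Kq^2}\Big)=(1-q)^2g+1+\frac{2(1-q)}{Kq}.$$

*Comparison.* Substituting the definition of $g$ gives
$$
\begin{aligned}
K(g-\sigma^2)&=(2-q)\sum_{j=1}^{K}a^{2j-K}-K-\frac2q+2\\
&=(2-q)\sum_{j=1}^{K-1}a^{2j-K}-(K-1).
\end{aligned}
$$
The terms of the last sum have geometric mean $1$, so that sum is at least $K-1$. Hence
$$g-\sigma^2\ge\frac{(K-1)(1-q)}{K}>0 .$$

By Lemma 4, the rate vector $(\ln a,\dots,\ln a)$ is achievable with power strictly below $P$. Time-share, for a small fraction of the time, with any code of larger sum rate and finite power. This gives $C_K(P)>K\ln a=L_K(P)$. ∎

For example, $K=2$ and $P=9/4$ give $g=3$ and $\sigma^2=11/4$. For $K=1$ the same computation gives $g=\sigma^2$, in agreement with the optimality of linear feedback for one user.

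## 6. Proof of Theorem 3

For the statement about linear codes, apply the AM–GM inequality in (2):
$$P\ge(1-a^{-2K})a^{K+1}\ge a^K-a^{-K}\ge2K\ln a=2L_K(P).$$

For the lower bounds we use a second scheme, on the real channel. As in [1], symbols are first sent at a rate too high to decode, and common messages then reduce the remaining uncertainty. Each common message serves two users at once, as on the broadcast erasure channel with feedback [19].

### 6.1 The scheme

Fix an amplitude $b>0$ and an integer $M\ge2$. A symbol $\Theta\in\{1,\dots,M\}$ is sent in $M$ channel uses as $b\,e_\Theta$, where $e_\Theta$ is a coordinate vector. Receiver $j$ sees $Y_j=b\,e_\Theta+Z_j\in\mathbb R^M$. Put
$$\xi_j=Z_{j,\Theta},\qquad J=\arg\max_j\xi_j,\qquad \xi_*=\max_j\xi_j .$$
The $\xi_j$ are i.i.d. standard normal, and the transmitter learns $J$ by feedback.

For a symbol intended for user $k$, and each $j\ne k$, let $V_{kj}=\Theta$ if $J=j$, and $V_{kj}=*$ otherwise. For a uniform symbol intended for user 1, define
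$$H_i=H(V_{12}\mid Y_i)\quad(i=1,2),\qquad \mathcal I=I(\Theta;Y_1,V_{12},\dots,V_{1K}).$$

In the first phase, send $n$ symbols for each user, taken from independent random codebooks with i.i.d. uniform entries.

In the second phase, for each unordered pair $\{k,j\}$, broadcast one random bin index of the pair of sequences $(V_{kj}^n,V_{jk}^n)$. Averaged over the codebooks, these sequences and the first-phase outputs are i.i.d. across the $n$ positions. At either of the two receivers, the conditional entropy per position is $H_1+H_2$. By the Slepian–Wolf theorem [20], for any $\eta>0$ an index of $n(H_1+H_2+\eta)$ nats lets both receivers recover both sequences.

The two receivers have the same marginal channel. A single low-power point-to-point code therefore delivers the index to both, at energy at most $2+\eta$ per nat.

Each user now has the output of a memoryless channel with mutual information $\mathcal I$, and can decode $n(\mathcal I-\eta)$ nats. The total energy is at most
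$$nKb^2+n\binom K2(2+\eta)(H_1+H_2+\eta).$$
This bound holds for every choice of first-phase codebooks and bins, so we may fix a choice with vanishing error probability. The number of channel uses is $O(n)$, so padding with zeros meets any sufficiently small power constraint. Letting $\eta\to0$ gives
$$\gamma_K\ge\frac{2\mathcal I}{b^2+(K-1)(H_1+H_2)}. \tag{14}$$

### 6.2 Entropy bounds

Let
$$\ell_j=-\ln P(\Theta\mid Y_j)=\ln\Big(1+\sum_{i\ne\Theta}e^{b(Y_{j,i}-Y_{j,\Theta})}\Big).$$
Jensen's inequality gives
$$\mathbb E[\ell_j\mid\xi_1,\dots,\xi_K]\le f(\xi_j),\qquad f(x)=\ln\big(1+Me^{-b^2/2-bx}\big).$$
Entropy is at most cross-entropy. Thus, for any event $\mathcal E$,
$$\Pr(\mathcal E)\,H(\Theta\mid Y_j,\mathcal E)\le\mathbb E[\ell_j\mathbf 1_{\mathcal E}].$$
The variables $V_{1j}$ reveal whether $J=1$, and they reveal $\Theta$ when $J\ne1$. With $h_{\rm b}$ the binary entropy function, it follows that
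$$\mathcal I\ge\ln M-\frac1K\,\mathbb Ef(\xi_*),\qquad H_i\le h_{\rm b}(1/K)+\mathbb E\big[f(\xi_i)\mathbf 1_{\{J=2\}}\big]. \tag{15}$$

### 6.3 Two users

By symmetry, (14) and (15) give
$$\gamma_2\ge\frac{2\ln M-\mathbb Ef(\xi_*)}{b^2+2\ln2+\mathbb Ef(\xi_1)} .$$
Take $b=8$ and $M=\lfloor e^{48}\rfloor$. Then
$$f(x)\le\ln(1+e^{16-8x})\le16-8x+\psi(x),\qquad \psi(x)=8(x-2)^++e^{-8|x-2|}.$$
We have $\mathbb E(\xi_1-2)^+<0.0085$, and the normal density is below $0.4$. Hence $\mathbb E\psi(\xi_1)<0.068+0.1=0.168$. Since $\psi\ge0$, also $\mathbb E\psi(\xi_*)\le2\,\mathbb E\psi(\xi_1)<0.336$. Finally, $8\,\mathbb E\xi_*=8/\sqrt\pi>4.513$. Therefore
$$\gamma_2\ge\frac{95.999-11.823}{64+1.387+16.168}>1.03 .$$

### 6.4 Many users

Fix $\beta>0$ and let $K\to\infty$. Put
$$u=\sqrt{2\ln K},\qquad b=\beta u,\qquad M=\lfloor e^{b^2/2+bu}\rfloor .$$
The function $f$ is nonnegative and decreasing, and $f(x)\le\ln2+bu+b|x|$. Thus $\mathbb Ef(\xi_*)\le\mathbb Ef(\xi_1)\le\beta u^2+O(u)$. From (15) and symmetry,
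$$2\mathcal I\ge(\beta^2+2\beta)u^2-o(u^2),$$
$$(K-1)H_1\le\ln K+1+\mathbb Ef(\xi_1)\le\big(\tfrac12+\beta\big)u^2+O(u).$$

We need a sharper bound on $H_2$. Put $\tau=b+u$ and $B_i=e^{\tau(Y_{2,i}-\tau)}$. Use the test distribution
$$Q(i\mid Y_2)=\frac{B_i}{1+\sum_lB_l},\qquad Q(*\mid Y_2)=\frac1{1+\sum_lB_l}.$$
The cross-entropy bound gives
$$H_2\le\mathbb E\ln\Big(1+\sum_iB_i\Big)-\mathbb E\big[\mathbf 1_{\{J=2\}}\ln B_\Theta\big].$$
Here $B_\Theta=e^{\tau(\xi_2-u)}$, and
$$\mathbb E\sum_{i\ne\Theta}B_i\le Me^{-\tau^2/2}\le e^{-u^2/2}=\frac1K .$$
The inequality $\ln(1+x)\le x^\zeta/\zeta$ holds for $x\ge0$ and $0<\zeta\le1$. With $\zeta=u/\tau$ it gives
$$\mathbb E\ln(1+B_\Theta)\le\frac\tau u\,\mathbb Ee^{u(\xi_2-u)}=\frac{\tau}{uK}.$$
Now use $\ln(1+x+y)\le\ln(1+x)+y$ and the standard estimate $\mathbb E\xi_*=(1-o(1))u$ for the maximum of $K$ independent standard normals. We obtain
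$$KH_2\le1+\frac\tau u+\tau\,(u-\mathbb E\xi_*)=o(u^2).$$

Substitution in (14) yields
$$\liminf_{K\to\infty}\gamma_K\ge\frac{\beta^2+2\beta}{\beta^2+\beta+1/2}.$$
At $\beta=(1+\sqrt5)/2$, the right side equals $\sqrt5-1$. ∎

## 7. What remains open

Theorems 1 and 2 decide whether linear feedback is optimal for every two-user channel with independent noises, and for the sum rate of every symmetric channel with independent noises. They do not determine the capacity where linear feedback fails. The gain in (6) is small and has not been optimized, and the constants in Theorem 3 are only lower bounds. For two users, Theorem 3 and Fact C together give $1.03<\gamma_2\le4/3$.

## References

[1] R. Venkataramanan and S. S. Pradhan, "A new achievable rate region for the multiple-access channel with noiseless feedback," arXiv:0901.1892.

[2] L. H. Ozarow and S. K. Leung-Yan-Cheong, "An achievable region and outer bound for the Gaussian broadcast channel with feedback," *IEEE Trans. Inf. Theory* 30, 1984.

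[3] A. El Gamal, "The capacity of the physically degraded Gaussian broadcast channel with feedback," *IEEE Trans. Inf. Theory* 27, 1981.

[4] G. Kramer, "Feedback strategies for white Gaussian interference networks," *IEEE Trans. Inf. Theory* 48, 2002.

[5] N. Elia, "When Bode meets Shannon: control-oriented feedback communication schemes," *IEEE Trans. Autom. Control* 49, 2004.

[6] W. Wu, S. Vishwanath and A. Arapostathis, "Gaussian interference networks with feedback: duality, sum capacity and dynamic team problems," *Proc. Allerton Conf.*, 2005.

[7] E. Ardestanizadeh, P. Minero and M. Franceschetti, "LQG control approach to Gaussian broadcast channels with feedback," *IEEE Trans. Inf. Theory* 58, 2012; arXiv:1102.3214.

[8] S. Belhadj Amor, Y. Steinberg and M. Wigger, "MIMO MAC-BC duality with linear-feedback coding schemes," *IEEE Trans. Inf. Theory* 61, 2015; arXiv:1404.2584.

[9] L. H. Ozarow, "The capacity of the white Gaussian multiple access channel with feedback," *IEEE Trans. Inf. Theory* 30, 1984.

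[10] O. Shayevitz and M. Wigger, "On the capacity of the discrete memoryless broadcast channel with feedback," arXiv:1012.6012.

[11] R. Venkataramanan and S. S. Pradhan, "An achievable rate region for the broadcast channel with feedback," arXiv:1105.2311.

[12] Y. Wu and M. Wigger, "Coding schemes with rate-limited feedback that improve over the nofeedback capacity for a large class of broadcast channels," arXiv:1401.6219.

[13] M. Gastpar, A. Lapidoth, Y. Steinberg and M. Wigger, "Coding schemes and asymptotic capacity of the Gaussian broadcast and interference channels with feedback," arXiv:1003.6082.

[14] Y. Wu, P. Minero and M. Wigger, "Insufficiency of linear-feedback schemes in Gaussian broadcast channels with common message," arXiv:1307.5549.

[15] X. Liu and G. Han, "On continuous-time Gaussian channels," arXiv:1704.02569.

[16] T. M. Cover and C. S. K. Leung, "An achievable rate region for the multiple-access channel with feedback," *IEEE Trans. Inf. Theory* 27, 1981.

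[17] A. D. Wyner, "Random packings and coverings of the unit n-sphere," *Bell Syst. Tech. J.* 46, 1967.

[18] A. Lapidoth, "Nearest neighbor decoding for additive non-Gaussian noise channels," *IEEE Trans. Inf. Theory* 42, 1996.

[19] L. Georgiadis and L. Tassiulas, "Broadcast erasure channel with feedback: capacity and algorithms," *Proc. NetCod*, 2009.

[20] D. Slepian and J. K. Wolf, "Noiseless coding of correlated information sources," *IEEE Trans. Inf. Theory* 19, 1973.
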